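\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cor}{\mathcal{C}}
\newcommand{\nil}{\mathcal{N}}
\newcommand{\nul}{\mathbf{e}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bfseries A short proof of the nil plus null decomposition\\ for nilpotent actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Andreevski and Hern\'andez recently showed that polynomial multicorrelation sequences of nilpotent actions split into a generalized nilsequence and a null-sequence. We give a short proof by reducing their theorem to the classical case of one transformation and linear iterates. The reduction uses only invariant means, an orthogonality argument and PET induction. It needs neither Walsh's convergence theorem nor Frantzikinakis's approximate decomposition.
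\end{abstract}

\section{Introduction}

Given invertible measure-preserving transformations $T_1,\dots,T_d$ of a probability space $(X,\mathcal B,\mu)$, integer-valued polynomials $p_{i,j}$ and functions $f_0,\dots,f_k\in L^\infty(\mu)$, the associated \emph{polynomial multicorrelation sequence} is
\begin{equation}\label{eq:cor}
\cor(n)=\int f_0\cdot g_1(n)f_1\cdots g_k(n)f_k\,d\mu,
\qquad g_j(n)=T_1^{p_{1,j}(n)}\cdots T_d^{p_{d,j}(n)}.
\end{equation}
Such sequences have been studied since Furstenberg's work on Szemer\'edi's theorem \cite{Fur}. For one ergodic transformation $T$ and $g_j(n)=T^{jn}$, Bergelson, Host and Kra \cite{BHK} found that
\begin{equation}\label{eq:dec}
\cor(n)=\nil(n)+\nul(n),
\end{equation}
with $\nil$ a generalized nilsequence and $\nul$ a null-sequence. The terms are as follows. A \emph{nilsequence} is a sequence $F(a^n\Gamma)$, where $a$ lies in a nilpotent Lie group $L$, the subgroup $\Gamma\le L$ is discrete and cocompact, and $F$ is smooth on $L/\Gamma$. A \emph{generalized nilsequence} is a uniform limit of nilsequences. Allowing continuous $F$ and other base points gives the same uniform limits. A \emph{null-sequence} is a bounded sequence $\nul$ such that $|I|^{-1}\sum_{n\in I}|\nul(n)|^2\to0$ as the length of the interval $I\subset\Z$ tends to infinity.

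Leibman \cite{Lei10,Lei15} settled the case of one transformation completely, allowing polynomial iterates and non-ergodic systems. Several commuting transformations proved much harder. Frantzikinakis \cite{Fra15} obtained \eqref{eq:dec} with an error that is small in mean square, and asked whether the error can be made null; see also \cite[Problem 20]{Fra16}. Positive answers were given under ergodicity hypotheses \cite{FM,DFKS}, for pairwise independent polynomials \cite{FK1}, for linear iterates \cite{Leng}, and for two transformations \cite{FK2}. Andreevski and Hern\'andez then answered the question in general, and for all nilpotent actions.

\begin{theorem}[{\cite[Theorem 1.1]{AH}}]\label{thm:main}
Suppose that $T_1,\dots,T_d$ belong to a nilpotent group $G$ acting on $(X,\mathcal B,\mu)$ by measure-preserving transformations, and that $f_0,\dots,f_k$ are bounded by $1$. Then the sequence \eqref{eq:cor} satisfies \eqref{eq:dec} for all $n\in\Z$, where $\nil$ is a generalized nilsequence bounded by $1$ and $\nul$ is a null-sequence.
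\end{theorem}

Our purpose is to give a simpler proof. The argument in \cite{AH} replaces one of the functions by a weighted ergodic average, whose weight is again a multicorrelation sequence. Walsh's convergence theorem \cite{Wal} shows that this average exists and can be truncated uniformly. A nilpotent version of Frantzikinakis's theorem approximates the weight by a nilsequence, and Walsh's finite complexity theorem ends the induction. Frantzikinakis's theorem itself rests on a further PET induction, on Walsh's theorem and on the inverse theorem of Host and Kra \cite{HK09}.

We observe that neither the average nor the weight needs to be analysed. We average with an invariant mean, so that convergence is not an issue, and we let the weight be an arbitrary bounded sequence. Both are carried along through the induction. When all the transformations have been eliminated, what remains is a mean over $m\in\Z^r$ of
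\[
F(m)\prod_{\emptyset\ne\omega\subseteq\{1,\dots,r\}}D_\omega\Bigl(n+\sum_{i\in\omega}m_i\Bigr),
\]
where $F$ and the $D_\omega$ are bounded functions about which nothing else is known. Nevertheless, this mean is \emph{exactly} a linear multicorrelation sequence of one transformation, namely translation of $m$ by $(1/r!,\dots,1/r!)$.

The only substantial result we quote is therefore the case of one transformation and linear iterates (Theorem~\ref{thm:single}). That case, which \cite{AH} reproves and we do not, depends on the Host--Kra structure theory \cite{HK05}, as does \cite{HK09}. It was already known when the question was posed. The whole passage from it to polynomial iterates of nilpotent actions is proved below.

Several ideas are borrowed. Testing against weighted averages and shifting the averaging variable, as in Lemma~\ref{lem:vdc}, comes from \cite{AH}, which adapts it from Walsh \cite{Wal}. Keeping the shift as a new variable is in the spirit of Austin's proof of Walsh's theorem \cite{Aus}. The induction is Bergelson's PET scheme \cite{Ber}, which Leibman \cite{Lei98} extended to nilpotent groups. The rescaling by a factorial in Lemma~\ref{lem:base} was used by Frantzikinakis \cite[Proposition 2.4]{Fra15} to approximate nilsequences by multicorrelation sequences.

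\section{Preliminaries}

\subsection{Tools for the nil plus null decomposition}

Let $\E\subset\ell^\infty(\Z)$ be the linear space of sums $\nil+\nul$ of a generalized nilsequence and a null-sequence. The first lemma is due to Leibman \cite{Lei15}, and we recall its proof.

\begin{lemma}\label{lem:closed}
We always have $\norm{\nil}_\infty\le\norm{\nil+\nul}_\infty$, and $\E$ is closed in $\ell^\infty(\Z)$.
\end{lemma}

\begin{proof}
Translations on nilmanifolds are distal, so all their points are uniformly recurrent. Hence, if $c<\norm{\nil}_\infty$, the set $\{n:|\nil(n)|>c\}$ has bounded gaps. The infimum of $|\nul|$ on such a set is $0$, so $\norm{\nil+\nul}_\infty\ge c$. This proves the inequality. It follows that if $(\nil_j+\nul_j)_j$ is uniformly Cauchy, then so are $(\nil_j)_j$ and $(\nul_j)_j$. Both classes of sequences are closed under uniform limits.
\end{proof}

\begin{theorem}[Bergelson--Host--Kra \cite{BHK}, Leibman \cite{Lei15}]\label{thm:single}
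Let $R$ be an invertible measure-preserving transformation of a probability space $(Y,\nu)$, not necessarily ergodic. For $\Phi_1,\dots,\Phi_q\in L^\infty(\nu)$ and $a_1,\dots,a_q\in\Z$, the sequence $n\mapsto\int\prod_{j}\Phi_j\circ R^{a_jn}\,d\nu$ belongs to $\E$.
\end{theorem}

This is the linear case of the main theorem of \cite{Lei15} (Theorem 0.1 in the arXiv version). It is stated there for indicator functions, and extends to bounded functions by multilinearity and Lemma~\ref{lem:closed}.

An \emph{invariant mean} on $\Z^r$ is a positive, translation-invariant linear functional $\M$ on $\ell^\infty(\Z^r)$ with $\M1=1$. We write $\M_m\phi(m)$ for $\M\phi$, and regard $\Z^0$ as a point. If $\M$ and $\M'$ are invariant means on $\Z^r$ and $\Z$, then $\phi\mapsto\M'_l\M_m\phi(m,l)$ is an invariant mean on $\Z^{r+1}$. Averages over intervals of growing length converge along a nonprincipal ultrafilter to an invariant mean on $\Z$. Consequently, a bounded sequence $a$ is null if $\M|a|^2=0$ for every invariant mean $\M$ on $\Z$.

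The next lemma plays the role of van der Corput's inequality. Inner products are linear in the first argument.

\begin{lemma}\label{lem:vdc}
Let $(v(n))_{n\in\Z}$ be a bounded sequence in a Hilbert space $H$. Suppose that
\[
n\mapsto\M_l\,D(n+l)\,\ip{v(n)}{v(n+l)}
\]
belongs to $\E$ for every $D\in\ell^\infty(\Z)$ and every invariant mean $\M$ on $\Z$. Then $n\mapsto\ip{v(n)}{u}$ belongs to $\E$ for every $u\in H$.
\end{lemma}

\begin{proof}
The vectors $u$ that satisfy the conclusion form a subspace $U$, which is closed by Lemma~\ref{lem:closed}. Take $u\in U^\perp$ and put $D(n)=\ip{v(n)}{u}$. Given an invariant mean $\M$, the Riesz theorem provides $z\in H$ with
\[
\ip{x}{z}=\M_l\,D(l)\ip{x}{v(l)}\qquad(x\in H).
\]
Setting $x=v(n)$ and replacing $l$ by $n+l$, we see from the hypothesis that $z\in U$. Setting $x=u$ then gives $0=\ip{u}{z}=\M|D|^2$. As $\M$ was arbitrary, $D$ is null. Thus $u\in U$, and so $u=0$. Hence $U=H$.
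\end{proof}

Write $[r]=\{1,\dots,r\}$, and $m_\omega=\sum_{i\in\omega}m_i$ for $\omega\subseteq[r]$. A \emph{weight of order $r$} is a function on $\Z\times\Z^r$ of the form
\[
W(n,m)=\prod_{\emptyset\ne\omega\subseteq[r]}D_\omega(n+m_\omega),\qquad D_\omega\in\ell^\infty(\Z).
\]
The only weight of order $0$ is the constant $1$.

\begin{lemma}\label{lem:base}
Let $W$ be a weight of order $r$, let $F\in\ell^\infty(\Z^r)$, and let $\M$ be an invariant mean on $\Z^r$. Then $K(n)=\M_m\,F(m)W(n,m)$ is a sequence of the form considered in Theorem~\ref{thm:single}. In particular, $K\in\E$.
\end{lemma}

\begin{proof}
For $r=0$ the sequence is constant, so let $r\ge1$. Put $N=r!$ and $\theta=(1/N,\dots,1/N)\in\Q^r$. For bounded functions $\phi$ on $\Q^r$, define
\[
\widetilde\M\phi=\frac1N\sum_{j=0}^{N-1}\M_m\,\phi(m+j\theta).
\]
This functional is positive and normalized. It is invariant under translation by $\theta$, because $N\theta\in\Z^r$.

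Extend $F$ to $\Q^r$ and each $D_\omega$ to $\Q$ by zero. For $\omega\ne\emptyset$, put $\phi_\omega(x)=D_\omega(x_\omega)$ and $a_\omega=N/|\omega|\in\Z$. These choices give
\[
\phi_\omega(x+a_\omega n\theta)=D_\omega(n+x_\omega).
\]
Also put $\phi_\emptyset=N\cdot F$ and $a_\emptyset=0$. Since $F(m+j\theta)=0$ for $m\in\Z^r$ and $0<j<N$, we obtain
\begin{equation}\label{eq:K}
K(n)=\widetilde\M_x\prod_{\omega\subseteq[r]}\phi_\omega(x+a_\omega n\theta).
\end{equation}

It remains to apply Furstenberg's correspondence principle. Let $Y$ be the compact space of arrays $(y_{\omega,j})_{\omega\subseteq[r],\,j\in\Z}$ with $|y_{\omega,j}|\le\norm{\phi_\omega}_\infty$, and let $R$ be the shift $(Ry)_{\omega,j}=y_{\omega,j+1}$. The map $\pi\colon\Q^r\to Y$ given by $\pi(x)_{\omega,j}=\phi_\omega(x+j\theta)$ satisfies $\pi(x+\theta)=R\pi(x)$. So the functional $\Phi\mapsto\widetilde\M(\Phi\circ\pi)$ on $C(Y)$ is integration against an $R$-invariant probability measure $\nu$. With $\Phi_\omega(y)=y_{\omega,0}$, formula \eqref{eq:K} reads $K(n)=\int\prod_\omega\Phi_\omega\circ R^{a_\omega n}\,d\nu$.
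\end{proof}

\subsection{Polynomial maps and their complexity}

Fix the data of Theorem~\ref{thm:main}. The operators $f\mapsto f\circ T$ with $T\in G$ form a nilpotent group, and from now on $G$ denotes this group of operators. They preserve products, complex conjugation, integrals and $L^\infty$ norms.

Let $\Delta\ge0$ bound the degrees of the $p_{i,j}$. Consider integer-valued polynomials $p$ in finitely many of the variables $n,m_1,m_2,\dots$, of degree at most $\Delta$ in $n$. Let $P$ be the group of $G$-valued functions of these variables generated, under pointwise multiplication, by all the maps $T_i^{p}$. It contains $g_1,\dots,g_k$, and it is nilpotent because it is a subgroup of a power of $G$. We denote its identity by $\one$. For $r\ge1$, the substitution $n\mapsto n+m_r$ defines an automorphism $\sigma_r$ of $P$.

\begin{lemma}\label{lem:chain}
There are subgroups $\{\one\}=P_0\le P_1\le\dots\le P_t=P$ such that $\sigma_r(g)\in gP_{j-1}$ for all $r\ge1$, $1\le j\le t$ and $g\in P_j$.
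\end{lemma}

\begin{proof}
We refine the lower central series $P=\gamma_1\ge\dots\ge\gamma_{s+1}=\{\one\}$, whose terms are invariant under $\sigma_r$. The abelian group $\gamma_c/\gamma_{c+1}$ is generated by the images of the iterated commutators
\[
[T_{i_1}^{p_1},\dots,T_{i_c}^{p_c}],
\]
and these images are additive in each of $p_1,\dots,p_c$. For $-1\le e\le c\Delta$, let $P_{c,e}$ be generated by $\gamma_{c+1}$ and the commutators for which all $p_a\neq 0$ and $\sum_a\deg_np_a\le e$. Thus $P_{c,-1}=\gamma_{c+1}$ and $P_{c,c\Delta}=\gamma_c$.

Let $e\ge0$. The substitution $n\mapsto n+m_r$ adds to each $p_a$ a polynomial that is zero or has smaller degree in $n$. Expanding by additivity, we get $g^{-1}\sigma_r(g)\in P_{c,e-1}$ for each generator $g$ of $P_{c,e}$. The same then holds for all $g\in P_{c,e}$, since $g\mapsto g^{-1}\sigma_r(g)$ induces an endomorphism of $\gamma_c/\gamma_{c+1}$. Now join the chains $(P_{c,e})_e$ for $c=s,\dots,1$.
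\end{proof}

For a finite set $S\subset P$, let $w_j(S)$ be the number of distinct cosets $gP_{j-1}$ with $g\in S\cap P_j$. The \emph{complexity} of $S$ is the vector
\[
w(S)=(w_t(S),\dots,w_1(S))\in\Z_{\ge0}^t.
\]
We compare complexities in the lexicographic order, which is a well-ordering.

\begin{lemma}\label{lem:pet}
Let $S\subset P$ be a finite set containing $\one$, with $S^\circ=S\setminus\{\one\}$ nonempty, and let $r\ge1$. There is $h\in S^\circ$ such that $S'=h^{-1}(S^\circ\cup\sigma_rS^\circ)$ satisfies $w(S')<w(S)$.
\end{lemma}

\begin{proof}
Let $i\ge1$ be the least index for which $P_i$ meets $S^\circ$, and take $h\in S^\circ\cap P_i$. Fix $j\ge i$. By Lemma~\ref{lem:chain}, $\sigma_r$ maps each layer $P_{b}\setminus P_{b-1}$ into itself. So $\sigma_r(g)$ lies in $P_j$ only if $g$ does, and in that case the two lie in the same coset of $P_{j-1}$. Hence $w_j(S^\circ\cup\sigma_rS^\circ)=w_j(S^\circ)$. Left multiplication by $h^{-1}\in P_j$ preserves $P_j$ and permutes the left cosets of $P_{j-1}$. Therefore
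\[
w_j(S')=w_j(S^\circ)\le w_j(S)\qquad(j\ge i).
\]
The inequality is strict for $j=i$, because the coset $P_{i-1}$ meets $S$ but not $S^\circ$.
\end{proof}

\section{Proof of the theorem}

We prove the following statement, in which the means and weights produced by Lemma~\ref{lem:vdc} are allowed from the start.

\begin{proposition}\label{prop:main}
Let $r\ge0$, and let $S\subset P$ be a finite set that contains $\one$ and whose elements depend only on $n$ and $m=(m_1,\dots,m_r)$. Let $\M$ be an invariant mean on $\Z^r$, let $W$ be a weight of order $r$, and let $(f_{g,m})_{g\in S,\,m\in\Z^r}$ be a bounded family in $L^\infty(\mu)$. Then the sequence
\begin{equation}\label{eq:gen}
a(n)=\M_m\,W(n,m)\int\prod_{g\in S}g(n,m)f_{g,m}\,d\mu
\end{equation}
belongs to $\E$.
\end{proposition}

A product in which some $g$ occurs more than once is still of the form \eqref{eq:gen}, since $gf\cdot gf'=g(ff')$.

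\begin{proof}
We use induction on $w(S)$, for all $r$ at once. If $S=\{\one\}$, apply Lemma~\ref{lem:base} with $F(m)=\int f_{\one,m}\,d\mu$. So assume that $S^\circ=S\setminus\{\one\}$ is nonempty.

On bounded families $x=(x_m)_{m\in\Z^r}$ in $L^2(\mu)$, consider the positive semidefinite form
\[
\ip{x}{y}=\M_m\int x_m\,\overline{y_m}\,d\mu.
\]
Let $H$ be the Hilbert space obtained by factoring out the families of norm zero and completing. Define a vector $u$ and a bounded sequence $v(n)$ in $H$ by
\[
u_m=\overline{f_{\one,m}},\qquad
v(n)_m=W(n,m)\prod_{g\in S^\circ}g(n,m)f_{g,m}.
\]
Then $a(n)=\ip{v(n)}{u}$. By Lemma~\ref{lem:vdc}, it is enough to show that, for $D\in\ell^\infty(\Z)$ and an invariant mean $\M'$ on $\Z$, the space $\E$ contains the sequence
\begin{align*}
b(n)&=\M'_l\,D(n+l)\ip{v(n)}{v(n+l)}\\
&=\M'_l\M_m\,W'(n,m,l)\int\prod_{g\in S^\circ}\bigl(g(n,m)f_{g,m}\bigr)\bigl(g(n+l,m)\overline{f_{g,m}}\bigr)\,d\mu,
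\end{align*}
where
\[
W'(n,m,l)=D(n+l)\,W(n,m)\,\overline{W(n+l,m)}.
\]

Regard $l$ as the variable $m_{r+1}$. Then $\M'_l\M_m$ is an invariant mean on $\Z^{r+1}$. The function $W'$ is a weight of order $r+1$: the set $\{r+1\}$ carries $D$, and for $\emptyset\ne\omega\subseteq[r]$ the sets $\omega$ and $\omega\cup\{r+1\}$ carry $D_\omega$ and $\overline{D_\omega}$. The maps that appear under the integral are the elements of $S^\circ\cup\sigma_{r+1}S^\circ$.

Choose $h\in S^\circ$ by Lemma~\ref{lem:pet}, applied with $\sigma_{r+1}$. Applying $h(n,m)^{-1}$ to the integrand leaves the integral unchanged. This puts $b$ in the form \eqref{eq:gen}, with $r+1$ in place of $r$ and with the set
\[
S'=h^{-1}(S^\circ\cup\sigma_{r+1}S^\circ).
\]
This set contains $\one$, its elements depend only on $n,m_1,\dots,m_{r+1}$, and $w(S')<w(S)$. By the induction hypothesis, $b\in\E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
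Proposition~\ref{prop:main} with $r=0$ and $S=\{\one,g_1,\dots,g_k\}$ gives $\cor=\nil+\nul$. Lemma~\ref{lem:closed} gives $\norm{\nil}_\infty\le\norm{\cor}_\infty\le1$.
\end{proof}

\begin{remark}
The induction uses only that $\E$ is a closed subspace of $\ell^\infty(\Z)$ containing the null-sequences and the sequences of Theorem~\ref{thm:single}. Taking the smallest such subspace gives the following, with no appeal to nilmanifolds or to any ergodic theorem. Every polynomial multicorrelation sequence of a nilpotent action lies in the uniformly closed span of the null-sequences and the linear multicorrelation sequences of single transformations.
\end{remark}

\end{document}
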